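\documentclass{article}
\usepackage{tikz}
\usepackage{amsfonts,amsmath}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem*{corollary}{Corollary}
\newtheorem*{remark}{Remark}

\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}

\begin{document}

\title{Torsion explosion in $SL_3$ web algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the representation theory of the $SL_3$ web algebra on $3n$ points differs from its characteristic zero counterpart at every prime $p\leq 2^{n/9}$. To any integer $N\geq 2$ we associate a non-elliptic web with at most $27\log_2N$ endpoints which, in Khovanov's foam category over a field, has a row of tripods as a direct summand exactly when the characteristic does not divide $N$. We also show that almost every web has torsion at all primes up to a fixed power of $n$, and that only an exponentially small fraction of the web basis is dual canonical. The construction extends to $SL_m$ for every $m\geq 3$, whereas the $SL_2$ web algebras have no torsion primes.
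\end{abstract}

\section{Introduction}

The invariant tensors of $U_q\mathfrak{sl}_3$ can be drawn as planar trivalent graphs called webs, and the non-elliptic webs form a basis of each invariant space \cite{Kup96}. Khovanov's foams \cite{Kh04} are singular cobordisms between webs, and they lift the skein relations to direct sum decompositions. The foams between all non-elliptic webs with a given boundary form the \textit{$SL_3$ web algebra}. Mackaay, Pan and Tubbenhauer \cite{MPT14} proved that over $\C$ this algebra is Morita equivalent to a cyclotomic KLR algebra of level three, and that its indecomposable projective modules categorify the dual canonical basis.

Web algebras are defined over $\Z$, so one can ask at which primes their representation theory changes. For $SL_2$ it never does. The arc algebra of \cite{Kh02} is non-negatively graded and its degree zero part is spanned by orthogonal idempotents, so its simple modules are one-dimensional over every field. For $SL_3$ the question is harder, because a basis web can be decomposable. Khovanov and Kuperberg found in \cite{KK99} a web with twelve endpoints that is not dual canonical, and Morrison and Nieh \cite{MN08} split it by an explicit foam. Robert \cite{Rob15} then characterized the decomposable webs in characteristic zero, using configurations of faces that he called red graphs. These works leave open which primes obstruct such splittings and how quickly they grow with the number of endpoints.

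The corresponding question for the Hecke category of the symmetric group $S_n$ has a well-known answer. Polo showed that a prime $p$ appears as torsion once $n\geq 4p$ (see \cite{Wil17}). In \cite{Wil17}, Williamson produced one-by-one intersection forms with exponentially large entries, and the appendix by Kontorovich, McNamara and Williamson extracted exponentially large primes from them by methods of analytic number theory. This \textit{torsion explosion} refuted the expected bounds in the conjectures of Lusztig and James. Lanini and McNamara \cite{LM21} later showed that these singularities can be placed inside a single cell. Neither construction bounds the shape of the cells involved, while $SL_3$ webs only see partitions with three rows. More recently, Goertzen, Lacabanne, Tubbenhauer and Vaz \cite{GLTV26} used $SL_3$ webs to obtain exponentially large Kazhdan--Lusztig $\mu$-coefficients, which are invariants of characteristic zero. We know of no earlier result on the growth of torsion primes for the webs of a fixed group.

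Our aim is to show that torsion already explodes for $SL_3$, and that it does so at every prime in an exponential range. We prove the following statements.

\begin{itemize}
\item Every integer $N\geq 2$ occurs, up to sign, as the intersection form of a non-elliptic web with at most $27\log_2N$ endpoints.
\item The web algebra on $3n$ points has a simple module whose reduction is reducible modulo every prime $p\leq 2^{n/9}$.
\item Almost every non-elliptic web on $3n$ points has torsion at all primes $p\leq n^{1/100}$, and the proportion of dual canonical webs decays exponentially.
\item For each $m\geq 3$, every prime $p$ is a torsion prime for $SL_m$ webs with $O(m\log p)$ endpoints.
\end{itemize}

We do not prove a matching upper bound for the largest torsion prime.

Our webs are made by zipping circles together along the edges of a plane bipartite graph. The foam that performs the zips, and the fact that its evaluation counts orientations of the graph, are a special case of Robert's red graph construction. As in \cite{Wil17}, the resulting number detects torsion once we know that this foam generates its morphism space over $\Z$. We prove this for trees of hexagons, whose webs can be evaluated one hexagon at a time. These graphs are flexible enough to follow the binary expansion of $N$, so no input from number theory is needed.

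\section{The $SL_3$ web algebra}

\begin{definition}
A \textit{web} in a disk is a directed plane graph, possibly with vertexless circles, whose interior vertices are trivalent sources or sinks and whose \textit{endpoints} are univalent vertices on the boundary. It is \textit{non-elliptic} if it has no closed component and every face disjoint from the boundary has at least six sides.
\end{definition}

Write $[j]=(q^j-q^{-j})/(q-q^{-1})$. The Kuperberg bracket $\langle W\rangle$ of a closed web is computed by three rules. Removing a circle contributes a factor $[3]$. Collapsing a digon to a strand contributes a factor $[2]$. A square is replaced by the sum of its two resolutions, each of which keeps one pair of opposite sides.

In \cite{Kh04}, Khovanov assigns an integer to each closed dotted foam, multiplicatively under disjoint union. To a closed web $W$ he assigns the graded abelian group $\mathcal{F}(W)$ spanned by the foams with boundary $W$, modulo the combinations all of whose closures evaluate to zero. If $u$ and $w$ are webs with the same $r$ endpoints, let $\bar u w$ be the closed web obtained by gluing $w$ to the mirror image of $u$ with its orientation reversed. We define $\Hom(u,w)$ to be $\mathcal{F}(\bar uw)$ with all degrees raised by $r$. It is spanned by foams from $u$ to $w$, and composition is given by stacking; see \cite{MPT14}.

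We will use the \textit{zip}, the elementary foam that joins two parallel strands along a new \textit{middle edge}, and its mirror image, the \textit{unzip}.
\begin{equation*}
\begin{tikzpicture}[baseline=3ex]
\draw [->] (0,0)--(0,1.2);
\draw [->] (.7,0)--(.7,1.2);
\end{tikzpicture}
\qquad \stackrel{\text{zip}}{\longrightarrow} \qquad
\begin{tikzpicture}[baseline=3ex]
\draw (0,0)--(.35,.35)--(.7,0);
\draw [->] (0,0)--(.2,.2);
\draw [->] (.7,0)--(.5,.2);
\draw (.35,.35)--(.35,.85);
\draw [->] (.35,.85)--(.35,.55);
\draw [->] (.35,.85)--(0,1.2);
\draw [->] (.35,.85)--(.7,1.2);
\end{tikzpicture}
\end{equation*}
Degrees add under composition. A zip or an unzip has degree $1$, the birth or death of a circle has degree $-2$, and a dot has degree $2$. We need the following facts from \cite{Kh04}.

\begin{itemize}
\item[(F1)] The group $\mathcal{F}(W)$ is free of graded rank $\langle W\rangle$. Disjoint union of foams gives an isomorphism $\mathcal{F}(W)\otimes\mathcal{F}(W')\cong\mathcal{F}(W\sqcup W')$.
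\item[(F2)] A sphere with $j$ dots evaluates to $-1$ if $j=2$ and to $0$ otherwise.
\item[(F3)] A theta foam with $0$, $1$ and $2$ dots on its three disks evaluates to $\pm1$.
\item[(F4)] (Disk removal.) We have $\text{unzip}\circ\text{zip}=\pm(x-x')$, where $x$ and $x'$ denote the identity foam of the two parallel strands with a dot on the first or on the second sheet.
\end{itemize}

\begin{definition}
Let $\mathcal{W}_n$ be the set of isotopy classes of non-elliptic webs with $3n$ numbered endpoints at which all strands point toward the boundary. The \textit{web algebra} on $3n$ points is
$$K_n=\bigoplus_{u,w\in\mathcal{W}_n}\Hom(u,w).$$
We write $e_w\in K_n$ for the identity foam of $w$.
\end{definition}

\begin{definition}
A web $u$ is a \textit{summand} of a web $w$ over a field $k$ if $gf=\id_u$ for some $f\in\Hom(u,w)\otimes k$ and $g\in\Hom(w,u)\otimes k$. A prime $p$ is a \textit{torsion prime} of $w$ if some web is a summand of $w$ over $\Q$ but over no field of characteristic $p$.
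\end{definition}

A \textit{tripod} is a source joined to three consecutive endpoints. Let $t_n\in\mathcal{W}_n$ be the row of $n$ tripods. By (F1), the graded rank of $\End(t_n)$ is $(q^3[2][3])^n\in 1+q\Z[q]$. Projection to degree zero is therefore a ring homomorphism $\varepsilon:\End(t_n)\rightarrow\Z$ with nilpotent kernel. The \textit{intersection form} of $w\in\mathcal{W}_n$ at $t_n$ is
$$\beta_w:\Hom(w,t_n)\times\Hom(t_n,w)\rightarrow\Z,\qquad \beta_w(g,f)=\varepsilon(gf).$$
The next proposition records the standard meaning of this form.

\begin{proposition}
Let $k$ be a field.
\begin{itemize}
\item[(a)] The web $t_n$ is a summand of $w$ over $k$ if and only if $\beta_w$ is nonzero over $k$.
\item[(b)] The module $P_k=(K_n\otimes k)e_{t_n}$ has a unique simple quotient $L_k$, and $\dim e_wL_k$ is the rank of $\beta_w$ over $k$.
\end{itemize}
\end{proposition}

\begin{proof}
An element of $\End(t_n)\otimes k$ is invertible exactly when its image under $\varepsilon$ is nonzero. This gives (a).

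For (b), let $R$ be the set of $f\in P_k$ such that $\varepsilon(gf)=0$ for all $g\in e_{t_n}(K_n\otimes k)$. This is a proper submodule. If $f\notin R$, then some $gf$ is invertible in $\End(t_n)\otimes k$, so $f$ generates $P_k$. Hence $R$ is the unique maximal submodule. Finally, $e_wP_k=\Hom(t_n,w)\otimes k$, and $e_wR$ is the right kernel of $\beta_w$.
\end{proof}

We write $w\sqcup z$ for a web obtained by inserting $w$ into a gap between consecutive endpoints of a web $z$. In the next statement the same gap is used for both webs.

\begin{proposition}
Let $w\in\mathcal{W}_n$ and let $z$ be any web. Then $t_n\sqcup z$ is a summand of $w\sqcup z$ over $k$ if and only if $t_n$ is a summand of $w$ over $k$.
\end{proposition}

\begin{proof}
By (F1), the morphism spaces among $t_n\sqcup z$ and $w\sqcup z$ are those among $t_n$ and $w$ tensored with $\End(z)$, compatibly with composition. If $gf=\id$, then $(g\otimes\id_z)(f\otimes\id_z)=\id$. If $t_n$ is not a summand of $w$, then by Proposition 1 every endomorphism of $t_n\sqcup z$ over $k$ that factors through $w\sqcup z$ is killed by $\varepsilon\otimes\id$. The identity is not killed, since $\End(z)\otimes k\neq0$ by (F1).
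\end{proof}

\section{The web of a bipartite graph}

Let $\Gamma$ be a connected plane graph, with multiple edges allowed, whose vertices are properly colored white and black. Draw a small circle around each vertex, oriented counterclockwise at white vertices and clockwise at black vertices. Stretch the circles along the edges of $\Gamma$ until they nearly touch at the midpoint of each edge. The two strands that meet there are parallel, and we zip them. We call the resulting closed web $W(\Gamma)$.

The faces of $W(\Gamma)$ are of two kinds. A vertex of degree $d\geq1$ gives a face with $2d$ sides, which are alternately middle edges and arcs of its circle. A face of $\Gamma$ with $d$ sides gives a face with $d$ sides, one for each corner.

\begin{definition}
A \textit{hexagon tree} is a plane graph obtained from a single edge by performing the following step $h\geq1$ times. Choose an edge on the outer face, and join its ends by a new path of five edges, so that the edge and the path enclose a new bounded face.
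\end{definition}

A hexagon tree is bipartite, its bounded faces are $h$ hexagons, and all of its vertices lie on the outer face. Its vertex set $V$ and edge set $E$ satisfy
\begin{equation}\label{count}
|V|=4h+2,\qquad |E|=5h+1,\qquad 2|V|-|E|=3h+3.
\end{equation}

\begin{proposition}
If $\Gamma$ is a hexagon tree with $h$ hexagons, then
$$\langle W(\Gamma)\rangle=[2][3]\big([2]^3+2[2]\big)^h.$$
In particular, $\langle W(\Gamma)\rangle\in q^{-(3h+3)}(1+q\Z[q])$.
\end{proposition}

\begin{proof}
We translate the rules for the bracket into operations on graphs. A single vertex gives a circle, with bracket $[3]$. A vertex of degree one gives a digon, so deleting it contributes a factor $[2]$. Two edges that bound a face of $\Gamma$ also give a digon, so deleting one of them contributes a factor $[2]$.

A vertex $v$ of degree two with distinct neighbors $a$ and $b$ gives a square. The resolution that keeps the two middle edges restores the circles of $a$ and $b$, and it is the web of the graph with $v$ deleted. The other resolution joins the circles of $a$ and $b$ into one, and it is the web of the graph in which both edges at $v$ are contracted.

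Now let $\Gamma'$ be a connected plane bipartite graph and let $e$ be an edge on its outer face. For odd $j$, form $\Gamma_j$ by joining the ends of $e$ with a new path of $j$ edges that bounds a face together with $e$. If $j\geq3$, apply the square rule at an interior vertex of this path. Deleting that vertex leaves $j-2$ edges of the path, which can be removed one leaf at a time. Contracting its edges gives $\Gamma_{j-2}$. Thus
\begin{align*}
\langle W(\Gamma_j)\rangle&=[2]^{j-2}\langle W(\Gamma')\rangle+\langle W(\Gamma_{j-2})\rangle,\\
\langle W(\Gamma_1)\rangle&=[2]\langle W(\Gamma')\rangle.
\end{align*}
It follows that $\langle W(\Gamma_5)\rangle=([2]^3+2[2])\langle W(\Gamma')\rangle$. A single edge has bracket $[2][3]$, and the formula follows by induction on $h$.
\end{proof}

\section{Intersection forms of hexagon trees}

\begin{definition}
An orientation of a hexagon tree $\Gamma$ is \textit{admissible} if every vertex $v$ has in-degree $\alpha(v)\leq2$ and out-degree at least one. Given such an orientation, $N(\Gamma)$ denotes the number of orientations of $\Gamma$ whose in-degree function is $\alpha$.
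\end{definition}

The orientation of $\Gamma$ is an auxiliary choice and is unrelated to the directions of the strands of $W(\Gamma)$. Fix an admissible orientation. By \eqref{count}, the number
\begin{equation}\label{legs}
n=\sum_{v\in V}(2-\alpha(v))=2|V|-|E|=3h+3
\end{equation}
depends only on $h$.

We now build a web $w(\Gamma)$ with $3n$ endpoints. Place $\Gamma$ inside the disk. From each vertex $v$, draw $2-\alpha(v)$ paths through the outer face toward the boundary, with all of these paths disjoint away from $\Gamma$. We call them \textit{legs}, and we put a tripod at the end of each leg. These tripods form a copy of $t_n$. Draw the circles of the vertices and zip them along the edges of $\Gamma$ as before. Along each leg, stretch the circle of its vertex until it reaches the tripod. The two outer strands of a tripod run in opposite directions around the region that they both border, so exactly one of them is parallel to the approaching circle. We zip the circle to that strand.

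\begin{proposition}
The web $w(\Gamma)$ is non-elliptic.
\end{proposition}

\begin{proof}
The web is connected and has endpoints. The legs divide the outer face of $\Gamma$ into regions that reach the boundary, and the two regions between the strands of each tripod also reach the boundary. Every other face comes from a hexagon of $\Gamma$ or from a vertex of $\Gamma$. A vertex $v$ takes part in $\deg(v)+2-\alpha(v)$ zips. This number is two more than the out-degree of $v$, so the face of $v$ has at least six sides.
\end{proof}

The construction describes a foam $\iota:t_n\rightarrow w(\Gamma)$, in which the circles are born and the zips are then performed. Let $\pi:w(\Gamma)\rightarrow t_n$ be its mirror image. Both foams have degree $-2|V|+|E|+n=0$. Part (a) of the following theorem is an instance of Robert's calculation in \cite{Rob15}. Part (b) is what allows us to use it in positive characteristic.

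\begin{theorem}
Let $\Gamma$ be a hexagon tree with an admissible orientation and let $w=w(\Gamma)$.
\begin{itemize}
\item[(a)] We have $\pi\iota=\pm N(\Gamma)\id_{t_n}$.
\item[(b)] The groups $\Hom(t_n,w)$ and $\Hom(w,t_n)$ vanish in negative degrees, and their degree zero parts are $\Z\iota$ and $\Z\pi$.
\item[(c)] The web $t_n$ is a summand of $w$ over a field $k$ if and only if $N(\Gamma)\neq0$ in $k$.
\end{itemize}
\end{theorem}

\begin{proof}
For a function $d:V\rightarrow\Z_{\geq0}$, let $D_d\in\End(w)$ be the identity foam with $d(v)$ dots on the facet of an unzipped arc of the circle of $v$, for each $v$. We first compute $\pi D_d\iota$.

Slide the dots onto the disks along which the circles are born. Each zip of $\iota$ is then followed directly by the corresponding unzip of $\pi$, and we apply (F4) to all of these pairs. We obtain a combination of dotted foams, each of which consists of the identity foam of $t_n$ and one sphere for each vertex. Let $x_v$ denote a dot on the sphere of $v$. Number the legs, let $v_j$ be the vertex of the $j$-th leg, and let $y_j\in\End(t_n)$ denote a dot on the strand of the $j$-th tripod that was zipped. By (F2), $\pi D_d\iota$ is, up to an overall sign, the coefficient of $\prod_v x_v^2$ in
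\begin{equation}\label{poly}
\prod_{v\in V}x_v^{d(v)}\prod_{ab\in E}(x_a-x_b)\prod_{j=1}^n(x_{v_j}-y_j).
\end{equation}
Here $a$ is the white end and $b$ is the black end of an edge.

In expanding the middle product, we record the choice of a variable from a factor by directing its edge toward the chosen vertex. The sign of a term depends only on its total degree in the black variables. Hence, for any function $\gamma$, the coefficient of $\prod_vx_v^{\gamma(v)}$ in the middle product is, up to sign, the number of orientations of $\Gamma$ with in-degree function $\gamma$.

(a) Take $d=0$. The polynomial \eqref{poly} is homogeneous of degree $|E|+n=2|V|$, so we must choose $x_{v_j}$ from every factor of the last product. This contributes $\prod_vx_v^{2-\alpha(v)}$. What remains is the coefficient of $\prod_vx_v^{\alpha(v)}$ in the middle product, which is $\pm N(\Gamma)$.

(b) In the closed web $\bar t_nw$, each tripod has closed up to a theta graph that is zipped to a circle along one edge. Its other two edges bound a digon. After collapsing that digon we are left with a circle that takes part in one zip, and so with a second digon. Collapsing all $2n$ digons leaves $W(\Gamma)$. By (F1), Proposition 3 and \eqref{legs}, the graded rank of $\Hom(t_n,w)$ is
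$$q^{3n}[2]^{2n}\langle W(\Gamma)\rangle\in1+q\Z[q].$$
The same holds for $\Hom(w,t_n)$, since the bracket is unchanged by reflection and by reversal of orientation. Both groups therefore vanish in negative degrees and are infinite cyclic in degree zero. It remains to show that neither $\iota$ nor $\pi$ is divisible by an integer greater than one.

Order the vertices of $\Gamma$ as they are added in its construction, with the four new vertices of each path listed in their order along the path. Every vertex has at most two earlier neighbors. Direct each edge toward its later end, and let $\gamma\leq2$ be the resulting in-degree function. Two distinct orientations with the same in-degrees differ on a set of edges that contains a directed cycle. Our orientation is acyclic, so it is the only one with in-degree function $\gamma$.

Take $d=2-\gamma$. The first two products in \eqref{poly} already have total degree $2|V|$, so this time we must choose $-y_j$ from every factor of the last product. We get
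$$\pi D_d\iota=\pm\, y_1y_2\cdots y_n.$$
Close up the foam on the right to $n$ theta foams, adding two dots to a second disk of each. The evaluation is $\pm1$ by (F3). An integer that divides $\iota$ or $\pi$ must divide this evaluation, so $\iota$ and $\pi$ are generators.

(c) By (b), the form $\beta_w$ vanishes on a pair of homogeneous elements unless both have degree zero. By (a) and (b), its values are then exactly the multiples of $N(\Gamma)$. Now apply Proposition 1.
\end{proof}

\section{Torsion explosion}

It remains to find small hexagon trees with a prescribed number of orientations. We do this by counting directed paths.

\begin{proposition}
For every integer $N\geq2$ there is a hexagon tree $\Gamma_N$ with at most $3\log_2N-1$ hexagons and an admissible orientation such that $N(\Gamma_N)=N$.
\end{proposition}

\begin{proof}
We recursively define directed plane graphs called \textit{networks}, each with a distinguished edge on the outer face called its \textit{base}. A single directed edge is a network and is its own base. Suppose that $Q$ and $R$ are networks with bases $s\rightarrow t$ and $a\rightarrow b$. Join disjoint copies of them by the edges $s'\rightarrow s$, $t\rightarrow a$, $b\rightarrow t'$ and $s'\rightarrow t'$, where $s'$ and $t'$ are new vertices. The result is the network $Q*R$ with base $s'\rightarrow t'$.

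\begin{center}
\begin{tikzpicture}[xscale=1.3]
\fill [gray!20] (1,0) .. controls (.7,1.4) and (2.3,1.4) .. (2,0) -- cycle;
\fill [gray!20] (3,0) .. controls (2.7,1.4) and (4.3,1.4) .. (4,0) -- cycle;
\node at (1.5,.55) {$Q$};
\node at (3.5,.55) {$R$};
\foreach \i in {0,...,4} {\draw (\i,0)--(\i+1,0); \draw [->] (\i,0)--(\i+.55,0);}
\draw (0,0) .. controls (1,-1.3) and (4,-1.3) .. (5,0);
\draw [->] (2.45,-.975)--(2.55,-.975);
\foreach \i in {0,...,5} {\node at (\i,0) {$\bullet$};}
\node [left] at (0,0) {$s'$};
\node [below] at (1,-.05) {$s$};
\node [below] at (2,-.05) {$t$};
\node [below] at (3,-.05) {$a$};
\node [below] at (4,-.05) {$b$};
\node [right] at (5,0) {$t'$};
\end{tikzpicture}
\end{center}

By induction, a network is acyclic, all of its in-degrees are at most two, and the ends of its base are its only source and its only sink. A network other than an edge is a hexagon tree built up from its base: attach first the hexagon $s'stabt'$, then the hexagons of $Q$, then those of $R$. Let $h(Q)$ be the number of hexagons of $Q$ and let $\nu(Q)$ be the number of directed paths from its source to its sink. Then
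$$\nu(Q*R)=\nu(Q)\nu(R)+1,\qquad h(Q*R)=h(Q)+h(R)+1.$$

Let $Q_1$ be an edge, and put $Q_N=Q_{N-1}*Q_1$ for $N=2,3,4$. For $j\geq2$, put
$$Q_{2j+1}=Q_j*Q_2,\qquad Q_{2j+2}=Q_{2j+1}*Q_1.$$
Then $\nu(Q_N)=N$ for all $N$. The bound $h(Q_N)\leq3\log_2N-1$ holds for $N=2,3,4$, where $h(Q_N)=N-1$. If $N$ is $2j+1$ or $2j+2$ with $j\geq2$, then by induction
$$h(Q_N)\leq h(Q_j)+3\leq3\log_2(2j)-1\leq3\log_2N-1.$$

For $N\geq2$, let $\Gamma_N$ be $Q_N$ with its base reversed. The former source now has in-degree one and still has an outgoing edge. The former sink has lost an incoming edge and gained an outgoing one. No other vertex is affected, so the orientation is admissible.

Another orientation has the same in-degrees exactly when the edges on which it differs form an edge-disjoint union of directed cycles of $\Gamma_N$. Every directed cycle uses the reversed base, so such a union is empty or is a single cycle. The directed cycles correspond to the $N-1$ paths from source to sink in $Q_N$ other than the base. Hence $N(\Gamma_N)=1+(N-1)=N$.
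\end{proof}

We write $w_N=w(\Gamma_N)$. By \eqref{legs}, this web has at most $9\log_2N$ legs, and so at most $27\log_2N$ endpoints. The graph $\Gamma_2$ is a directed hexagon, and $w_2$ is the web of \cite{KK99} with a trivalent vertex attached to each of its six incoming strands.

\begin{theorem}
Let $N$ be an integer with $2\leq N\leq2^{n/9}$. There is a web $w\in\mathcal{W}_n$ such that $t_n$ is a summand of $w$ over a field $k$ if and only if the characteristic of $k$ does not divide $N$.
\end{theorem}

\begin{proof}
By Propositions 4 and 5, $w_N\in\mathcal{W}_{n'}$ for some $n'\leq9\log_2N\leq n$. Let $w$ consist of $w_N$ followed by $n-n'$ tripods. The claim follows from Theorem 1(c) and Proposition 2.
\end{proof}

\begin{corollary}
For every prime $p\leq2^{n/9}$ we have $\dim L_{\mathbb{F}_p}<\dim L_\Q$, and the simple $K_n\otimes\Q$-module $L_\Q$ has reducible reduction modulo $p$. The dimension vectors $(\dim e_wL_{\mathbb{F}_p})_{w\in\mathcal{W}_n}$ are pairwise distinct for these primes.
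\end{corollary}

\begin{proof}
The rank of each $\beta_w$ over $\mathbb{F}_p$ is at most its rank over $\Q$. The inequality is strict for the web given by Theorem 2 with $N=p$, so $\dim L_{\mathbb{F}_p}<\dim L_\Q$ by Proposition 1. For the same web, $e_wL_k=0$ exactly when $k$ has characteristic $p$, which gives the last claim.

The image of $K_ne_{t_n}$ in $L_\Q$ is a $K_n$-stable lattice. Its reduction modulo $p$ is a quotient of $P_{\mathbb{F}_p}$ of dimension $\dim L_\Q$. The only simple quotient of $P_{\mathbb{F}_p}$ has smaller dimension, so the reduction is not simple.
\end{proof}

\section{Torsion in a typical web}

We next show that torsion is a feature of most basis webs. We use the leading states of Khovanov and Kuperberg.

A \textit{state} is a word of length $3n$ in the letters $+>0>-$. It is \textit{dominant} if each letter occurs $n$ times and every prefix has at least as many letters $+$ as letters $0$, and at least as many letters $0$ as letters $-$. States index the standard basis of the $3n$-th tensor power of the vector representation, and a web in $\mathcal{W}_n$ defines an invariant vector in this tensor power. The \textit{leading state} of the web is the lexicographically largest state with nonzero coefficient in that vector. It is proved in \cite{KK99} that taking the leading state is a bijection from $\mathcal{W}_n$ to the set of dominant states. By the hook length formula and Stirling's formula,
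\begin{equation}\label{hook}
|\mathcal{W}_n|=\frac{2\,(3n)!}{n!\,(n+1)!\,(n+2)!}\geq\frac{3^{3n}}{Cn^4}
\end{equation}
for an absolute constant $C$.

\begin{proposition}
Let $u\in\mathcal{W}_a$ with $a\geq1$. The proportion of webs in $\mathcal{W}_n$ that are not of the form $u\sqcup z$ is at most
$$Cn^4\exp\big(-3^{-3a}\lfloor n/a\rfloor\big).$$
\end{proposition}

\begin{proof}
Let $J$ be the leading state of $u$. Suppose that the leading state of $w\in\mathcal{W}_n$ is a concatenation $AJB$. Each letter occurs equally often in $J$, so $AB$ is dominant and is the leading state of a non-elliptic web $z$. Insert $u$ into $z$ at the position between $A$ and $B$. The resulting web is non-elliptic, and each coefficient of its invariant vector is the product of a coefficient for $u$ and a coefficient for $z$. Its leading state is therefore $AJB$, and so $w=u\sqcup z$.

A word of length $3n$ contains $\lfloor n/a\rfloor$ disjoint blocks of length $3a$. The number of words in which none of these blocks equals $J$ is $3^{3n}(1-3^{-3a})^{\lfloor n/a\rfloor}$. The result follows from \eqref{hook}.
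\end{proof}

\begin{theorem}
\begin{itemize}
\item[(a)] For all but a proportion $O(e^{-\sqrt n})$ of the webs $w\in\mathcal{W}_n$, every prime $p\leq n^{1/100}$ is a torsion prime of $w$.
\item[(b)] There is a constant $c>0$ such that the proportion of webs in $\mathcal{W}_n$ that are dual canonical is $O(e^{-cn})$.
\end{itemize}
\end{theorem}

\begin{proof}
(a) Let $p\leq n^{1/100}$ be prime. We have $w_p\in\mathcal{W}_a$ with $a\leq9\log_2p$. By Theorem 1(c) and Proposition 2, $p$ is a torsion prime of every web of the form $w_p\sqcup z$. Since $27\log_23<43$, we have $3^{3a}\leq p^{43}\leq n^{0.43}$. Also $\lfloor n/a\rfloor\geq n/\log_2n$. Summing the bound of Proposition 6 over these primes, we find that the proportion of exceptional webs is at most
$$Cn^5\exp\big(-n^{0.57}/\log_2n\big)=O(e^{-\sqrt n}).$$

(b) Here $w_2\in\mathcal{W}_6$. By Proposition 6, all but an exponentially small proportion of the webs have the form $w=w_2\sqcup z$. For such a web, the degree zero foams $\iota$ and $\pi$ exhibit $t_6\sqcup z$ as a summand of $w$ over $\C$.

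By \cite{MPT14}, the split Grothendieck group of graded projective $K_n\otimes\C$-modules is identified with the invariant space in such a way that the module of a web goes to its invariant vector, and the indecomposable modules, suitably shifted, go to the dual canonical basis. The webs $t_6\sqcup z$ and $w$ are distinct basis vectors, so the summand is proper. Thus $w$ is a sum of at least two dual canonical basis vectors, each multiplied by a power of $q$, and is not itself dual canonical.
\end{proof}

\section{Webs of higher rank}

The same hexagon trees produce torsion for $SL_m$ with $m\geq3$. We use the webs of Murakami, Ohtsuki and Yamada \cite{MOY98} and the integral foam state spaces of Robert and Wagner \cite{RW20}, with the equivariant parameters set to zero. The middle edge of a zip now has label $2$, and all our other strands have label $1$. For webs with $r$ endpoints, the degrees in $\Hom(u,w)$ are raised by $(m-1)r/2$. Births and deaths have degree $1-m$, while zips, unzips and dots have the same degrees as before.

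By \cite{RW20}, fact (F1) holds with the bracket of \cite{MOY98}, and fact (F4) holds as stated. A sphere with $j$ dots evaluates to $\pm1$ if $j=m-1$ and to $0$ otherwise. Definition 3 makes sense without change.

\begin{theorem}
Let $m\geq3$ and $N\geq2$. There are $SL_m$ webs $u$ and $w$ with at most $24m\log_2N$ endpoints, where $u$ is a row of arcs, such that $u$ is a summand of $w$ over a field $k$ if and only if the characteristic of $k$ does not divide $N$.
\end{theorem}

\begin{proof}
Let $\Gamma=\Gamma_N$, with $h$ hexagons. We repeat the construction of Section 4 with $m-1-\alpha(v)$ legs at the vertex $v$. At the end of each leg we put an arc joining two consecutive endpoints, directed so that it can be zipped to the circle of $v$. Let $u$ be the union of the arcs and let $w$ be the zipped web. The number of arcs is
$$l=(m-1)|V|-|E|=(4m-9)h+2m-3.$$
Since $h\leq3\log_2N-1$ and $2m-3\leq4m-9$, we have $2l\leq24m\log_2N$. The foams $\iota$ and $\pi$ have degree $(1-m)|V|+|E|+l=0$. The ring $\End(u)$ has graded rank $(q^{m-1}[m])^l\in1+q\Z[q]$, so Proposition 1(a) applies to $u$.

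The relations of \cite{MOY98} give the following rules for $\langle W(\Gamma)\rangle$. A single vertex has bracket $[m]$. Deleting a vertex of degree one contributes $[m-1]$. Deleting one of two edges that bound a face contributes $[2]$. At a vertex of degree two with distinct neighbors, the bracket is $[m-2]$ times that of the deletion, plus that of the contraction. The induction in Proposition 3 now gives
$$\langle W(\Gamma)\rangle=[m][m-1]\big([m-2][m-1]^3+[m-2][m-1]+[2]\big)^h.$$
The three terms in parentheses have lowest degrees $9-4m$, $5-2m$ and $-1$. For $m\geq3$ the first is strictly the smallest, so $\langle W(\Gamma)\rangle\in q^{-l}(1+q\Z[q])$. In $\bar uw$ each arc closes up to a circle that takes part in one zip. Hence $\Hom(u,w)$ and $\Hom(w,u)$ both have graded rank
$$q^{(m-1)l}[m-1]^l\langle W(\Gamma)\rangle\in1+q\Z[q].$$

Up to sign, $\pi D_d\iota$ is now the coefficient of $\prod_vx_v^{m-1}$ in \eqref{poly}, with $l$ in place of $n$. As in Theorem 1, taking $d=0$ gives $\pi\iota=\pm N\id_u$, and taking $d=m-1-\gamma$ gives $\pm y_1\cdots y_l$. The latter foam evaluates to $\pm1$ when its sheets are closed up to spheres with $m-2$ further dots each. So $\iota$ and $\pi$ generate the degree zero parts of their morphism spaces. The values of the intersection form are therefore exactly the multiples of $N$, and the theorem follows.
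\end{proof}

\end{document}
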